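\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Short proofs for Boolean Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Stolee proved that every 2-coloring of the comparable pairs in a Boolean lattice of dimension $2\lceil\log_{3/2}(2r+2s-1)\rceil$ contains an $s$-diamond in the first color or an $r$-diamond in the second. We derive this from one union bound over five triples in a random chain. The same argument gives the asymptotically correct dimension for any fixed number of colors. We also give short direct proofs of their two principal bounds for colorings of elements.
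\end{abstract}

\maketitle

\section{Introduction}

Ramsey theory asks how large a structure must be before each of its colorings contains a given monochromatic pattern. Cox and Stolee~\cite{CS} studied this question when both the host and the pattern are partially ordered. Their central finding is that a pattern with a large antichain can be forced in a Boolean lattice of very small height.

A $k$-uniform \emph{pograph} is a poset together with a collection of its $k$-element chains, called \emph{edges}. A \emph{copy} of a pograph in the Boolean lattice $B_N=(2^{[N]},\subseteq)$ is its image under an order-preserving injection; incomparable elements may have comparable images. The \emph{Boolean Ramsey number} $\BR^k(G_1,\dots,G_t)$ is the least $N$ such that, however the $k$-element chains of $B_N$ are colored from $[t]$, some $G_i$ has a copy with all edges in color $i$. We write $\BR^k_t(G)$ if every $G_i$ equals $G$.

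No result of~\cite{CS} is labeled as the main theorem. We take it to be the bound for diamonds~\cite[Theorem 3.12]{CS}, in which the finding above culminates:
\begin{equation}\label{eq:main}
\BR^2(\dia_s,\dia_r)\leq 2\left\lceil\log_{3/2}(2r+2s-1)\right\rceil\qquad\text{for all } r,s\geq 2.
\end{equation}
The original proof is the only earlier one we know of, and it has three stages. An edge count handles a cup against a cap, and this is converted into a bound for a diamond against a cup. The resulting cup is then matched with a cap in a second sublattice by a bipartite count. Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} had also used cups and caps to bound the ordered Ramsey number of $\dia_2$. Later work of Axenovich and Winter~\cite{AWi} and of Katona, Mao, Ozeki and Wang~\cite{KMOW} treats diamonds under colorings of elements, which is a different problem.

Our proof of \eqref{eq:main}, in Section~\ref{sec:diamonds}, uses no auxiliary Ramsey number. Every five-element chain contains a monochromatic increasing path with two edges, while in a coloring without diamonds a random chain is unlikely to contain one. The first fact is the familiar odd cycle in the shift graph of Erd\H{o}s and Hajnal~\cite{EH}, and averaging over chains goes back to Lubell~\cite{Lubell}. Combining them lowers the bound from about $3.42\lg(r+s)$ to the correct value $(2+o(1))\lg(r+s)$. It also handles more than two colors, a case left open in~\cite{CS}.

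Section~\ref{sec:1unif}, which is independent of the rest, reproves and strengthens the two principal 1-uniform theorems of~\cite{CS}. No proof in this paper relies on a cited result.

\subsection{Notation and Common Posets}

Let $[n]=\{1,\dots,n\}$, with $[0]=\varnothing$, and let $\lg=\log_2$. The symbol $\subset$ means strict inclusion, and $h(P)$ is the size of a longest chain in $P$. A poset is viewed as a 1-uniform pograph whose edges are its elements. In the 2-uniform setting, the edges of $B_N$ are the pairs $XY$ with $X\subset Y$, and we use the following pographs.
\begin{itemize}
\item The \emph{cup} $\vee_r$ has a base $x$ below \emph{leaves} $y_1,\dots,y_r$, and edges $xy_i$.
\item The \emph{cap} $\wedge_r$ is the cup with its order reversed.
\item The \emph{diamond} $\dia_r$ has elements $x<y_i<z$ and edges $xy_i$ and $y_iz$, for $i\in[r]$.
\end{itemize}

\section{1-Uniform Boolean Ramsey Numbers}\label{sec:1unif}

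Cox and Stolee~\cite[Theorem 2.13]{CS} prove the next bound with $\frac32H+1$ in place of $H+1$. They use a generalized Lubell function and a lemma of Gr\'osz, Methuku and Tompkins~\cite{GMT14}. Embedding a poset layer by layer into a stack of subcubes is a known idea~\cite{AWa,AWi,GMT14}. We embed all the posets at once and let the coloring decide the size of each subcube, so every set that we inspect is used.

\begin{theorem}\label{thm:greedy}
Let $P_1,\dots,P_t$ be nonempty posets, and put $S=\sum_i(|P_i|-1)$ and $H=\sum_i(h(P_i)-1)$. If $H\geq1$, then
\[
\BR^1(P_1,\dots,P_t)\leq (H+1)\left(\lg\frac SH+1\right).
\]
\end{theorem}

\begin{proof}
Let $N$ be the integer part of the right side. Extend a $t$-coloring of $B_N$ arbitrarily to all finite sets of positive integers. Split each $P_i$ into $h(P_i)$ \emph{layers} by repeatedly removing the minimal elements, and list its elements layer by layer.

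We work in rounds, starting with $a=0$. A round visits the sets $[a]\cup X$, where $X$ runs through
\[
\{a+1\},\ \{a+2\},\ \{a+1,a+2\},\ \{a+3\},\ \dots
\]
in binary order. A visited set of color $i$ becomes the image of the next element of $P_i$. The round ends when a layer of some poset is completed. If it visited $n$ sets, we increase $a$ by $\lfloor\lg n\rfloor+1$, so that all of them lie in the new $[a]$. Thus each set strictly contains those from earlier rounds, and our maps are injective and order-preserving. We stop when some $P_i$ is fully embedded. It remains to show that the final value of $a$ is at most $N$.

Suppose that there are $k$ rounds, visiting $n_1,\dots,n_k$ sets. Just before the last visit, $k-1$ of the $H+t$ layers are complete. Every $P_i$ still has an incomplete layer, so $k\leq H+1$. Every incomplete layer has an element without an image, so
\[
n_1+\dots+n_k-1\leq(S+t)-(H+t-k+1).
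\]
Setting $n_j=1$ for $k<j\leq H+1$ gives $\sum_{j=1}^{H+1}n_j\leq S+1$. By concavity and $S\geq H$,
\[
a\leq\sum_{j=1}^{H+1}(\lg n_j+1)\leq(H+1)\left(\lg\frac{S+1}{H+1}+1\right)\leq(H+1)\left(\lg\frac SH+1\right).\qedhere
\]
\end{proof}

The next bound is~\cite[Theorem 2.10]{CS}, proved there by computer for $3\leq d\leq 8$ and by the Local Lemma for $d\geq13$. Bohman and Peng~\cite{BP} gave an explicit coloring for induced copies, where much stronger bounds are now known~\cite{GHM}. For the copies considered here, Gr\'osz, Methuku and Tompkins~\cite{GMT23} gave an explicit coloring for $d\geq68$, using sums modulo a prime and a theorem of Olson. We keep the coloring of Cox and Stolee outside the middle level. On that level we color by sums, as in~\cite{GMT23} and in the codes of Graham and Sloane~\cite{GS}, but in a group of order exactly $2d$.

\begin{theorem}\label{thm:lower}
For every $d\geq3$, we have $\BR_2^1(B_d)\geq 2d+1$.
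\end{theorem}

\begin{proof}
Take $\Gamma=\Z_2\times\Z_d$ as the ground set, and let $\sigma(A)$ be the sum of the elements of $A\subseteq\Gamma$. Define a $d$-element set
\[
K=\begin{cases}
\{(0,j):j\neq d/2+2\}\cup\{(1,1)\}&\text{if $d$ is even,}\\
\{(0,j):j\neq0,1\}\cup\{(1,-1),(1,3)\}&\text{if $d$ is odd.}
\end{cases}
\]
Color a $d$-set red if its sum is in $K$, and blue otherwise. Color the sets of size $d+1$ or at most $d-2$ red, and all remaining sets blue.

Let $g\in\Gamma$. For even $d$ we have $\sigma(K)=(1,-1)$ and $dg=0$. For odd $d$ we have $\sigma(K)=(0,1)$ and $dg\in\{(0,0),(1,0)\}$. In both cases $dg-\sigma(K)\in K$ and $\sigma(K)-dg\notin K$. In other words,
\begin{equation}\label{eq:translates}
\text{every set $g-K$ is red and every set $K-g$ is blue.}
\end{equation}
Each color occupies exactly $d+1$ levels. So in a monochromatic copy of $B_d$, the image of every maximal chain meets all the levels of that color.

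A red copy therefore gives a $(d+1)$-set $T$ with $d$ red subsets $T\setminus\{x\}$. Put $g=\sigma(T)$. These $d$ elements $x$ lie in $g-K$, so they fill it. Hence $g-K=T\setminus\{y\}$ for some $y\notin g-K$. The sum of this set is $g-y\notin K$, contradicting \eqref{eq:translates}.

A blue copy gives a $(d-1)$-set $U$ with $d$ blue supersets $U\cup\{x\}$. Put $g=\sigma(U)$. These $d$ elements $x$ fill the complement of $K-g$. Hence $K-g=U\cup\{y\}$ for some $y\in K-g$. The sum of this set is $g+y\in K$, again contradicting \eqref{eq:translates}.
\end{proof}

\section{2-Uniform Boolean Ramsey Numbers}\label{sec:2unif}

Call a triple $X\subset Y\subset Z$ \emph{monochromatic} if $XY$ and $YZ$ have the same color. A copy of $\dia_r$ in one color is just $r$ monochromatic triples of that color with common ends $X$ and $Z$.

\subsection{Diamonds}\label{sec:diamonds}

We come to the main argument.

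\begin{theorem}\label{thm:main}
Let $r,s\geq2$. If $\binom{m}{\lfloor m/2\rfloor}\geq5(r+s-2)$, then $\BR^2(\dia_s,\dia_r)\leq2m$.
\end{theorem}

\begin{proof}
Suppose that a 2-coloring of the edges of $B_{2m}$ has no $\dia_s$ in color 1 and no $\dia_r$ in color 2. Then any two sets are the ends of at most $r+s-2$ monochromatic triples.

Let $k=\lfloor m/2\rfloor$, and choose a uniformly random chain $X_0\subset X_1\subset X_2\subset X_3\subset X_4$ of sets with sizes $0,k,m,m+k,2m$. Two colors cannot alternate around the cyclic list of five edges
\[
X_0X_1,\quad X_1X_2,\quad X_2X_3,\quad X_3X_4,\quad X_1X_3.
\]
Hence one of the following five triples is always monochromatic. Given the two ends of a triple, its middle set is uniformly distributed over the number of sets shown below it.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ccccc}
X_0X_1X_2&X_1X_2X_3&X_2X_3X_4&X_1X_3X_4&X_0X_1X_3\\
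\binom mk&\binom m{m-k}&\binom mk&\binom{2m-k}{m-k}&\binom{m+k}k
\end{array}
\]
The first three numbers equal $\binom mk$, and the last two are larger. So the probability that one of the five triples is monochromatic is less than $5(r+s-2)/\binom mk\leq1$, a contradiction.
\end{proof}

Only arithmetic is needed to recover the bound of Cox and Stolee.

\begin{cor}\label{cor:main}
Inequality \eqref{eq:main} holds for all $r,s\geq2$.
\end{cor}

\begin{proof}
Let $m=\lceil\log_{3/2}(2r+2s-1)\rceil$, so that $m\geq5$ and $2(r+s)-1\leq(3/2)^m$. For $m=5,6,7$, the integer $r+s$ is at most $4,6,9$, respectively. Then $5(r+s-2)$ is at most $10,20,35$, which are the values of $\binom m{\lfloor m/2\rfloor}$. For $m\geq8$,
\[
5(r+s-2)<\tfrac52\left(\tfrac32\right)^m<\binom m{\lfloor m/2\rfloor}.
\]
Indeed, the last inequality holds at $m=8$, where its sides are $64.07\ldots$ and $70$, and passing from $m$ to $m+1$ multiplies the binomial coefficient by $(m+1)/(\lfloor m/2\rfloor+1)\geq3/2$. Now apply Theorem~\ref{thm:main}.
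\end{proof}

This completes the proof of the main theorem. With a longer chain, the argument works for any number of colors and is asymptotically sharp. For $t=2$, the lower bound below applies the two-block coloring of~\cite[Proposition 3.10]{CS} to levels; compare also~\cite{AWi}.

\begin{theorem}\label{thm:multi}
Let $t,r\geq2$. If $\binom{2k}k>t(r-1)\binom{2^t+1}3$, then
\[
2^{t-1}\lceil\lg(r+2)\rceil\leq\BR_t^2(\dia_r)\leq2^tk.
\]
In particular, $\BR_t^2(\dia_r)=2^{t-1}\lg r+O_t(\lg\lg r)$ as $r\to\infty$.
\end{theorem}

\begin{proof}
\textit{Lower bound.} Let $\ell=\lceil\lg(r+2)\rceil$ and $N=2^{t-1}\ell-1$. Cut $B_N$ into $2^{t-1}$ blocks of $\ell$ consecutive levels, numbered upward by binary strings of length $t-1$. Edges inside a block get color 1. An edge between blocks gets color $j+1$ if their strings first differ in position $j$. The lower end of such an edge has digit 0 in that position and the upper end has digit 1, so only color 1 has monochromatic triples. A diamond in color 1 lies in one block, where at most $2^{\ell-1}-2<r$ sets are strictly between its ends.

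\textit{Upper bound.} Given a $t$-coloring of the edges of $B_{2^tk}$, choose a uniformly random chain $X_0\subset\dots\subset X_{2^t}$ with $|X_j|=jk$. Let $C_j$ be the set of colors of the edges $X_iX_j$ with $i<j$. By pigeonhole, $C_j=C_l$ for some $j<l$. The color of $X_jX_l$ then lies in $C_j$, so the chain contains a monochromatic triple.

Given the ends of any one triple of the chain, its middle set is uniform over at least $\binom{2k}k$ sets. If there is no monochromatic $\dia_r$, at most $t(r-1)$ of these make the triple monochromatic. The union bound over all $\binom{2^t+1}3$ triples gives a contradiction.

The final assertion follows from $\binom{2k}k\geq4^k/(2k+1)$.
\end{proof}

The lower-bound coloring has no diamond at all in color 2. Together with Theorem~\ref{thm:main}, it shows that $\BR^2(\dia_s,\dia_r)=(2+o(1))\lg(r+s)$ as $r+s\to\infty$.

\subsection{Cups and Caps}

The statement of~\cite[Theorem 3.12]{CS} also displays the intermediate quantity through which its proof passes:
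\begin{equation}\label{eq:middle}
\BR^2(\dia_s,\dia_r)\leq\BR^2(\dia_s,\vee_{r+s-1})+\lceil\lg(2r+2s)\rceil\leq2\left\lceil\log_{3/2}(2r+2s-1)\right\rceil.
\end{equation}
Nothing above uses \eqref{eq:middle}. We verify it only for completeness, and the argument in this subsection is a condensed form of that of Cox and Stolee. We prove the first inequality with the diamonds labeled so that $s\geq r$. The appeal to symmetry in the original proof needs this labeling too.

\begin{prop}
For $r,s\geq2$, the second inequality in \eqref{eq:middle} holds. If $s\geq r$, so does the first.
\end{prop}

\begin{proof}
Put $n=r+s$, $N=\BR^2(\dia_s,\vee_{n-1})$, $M=\lceil\lg2n\rceil$ and $m=\lceil\log_{3/2}(2n-1)\rceil\geq5$.

\textit{Second inequality.} Suppose that $B_D$, with $D\geq1$, is colored with no $\dia_s$ in color 1 and no $\vee_{n-1}$ in color 2. At most $n-2$ sets are joined to $\varnothing$ in color 2, so a cap in color 1 has at most $1+(n-2)+(s-1)$ leaves. Counting edges of color 1 by their upper ends and edges of color 2 by their lower ends gives $3^D-2^D\leq(2n+s-4)2^D$. Thus $(3/2)^D\leq2n+s-3<(3/2)^{m+1}$, and so $N\leq m+1$. Also $2n\leq(3/2)^m+1\leq2^{m-1}$, so $M\leq m-1$.

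\textit{First inequality.} Suppose that $B_{N+M}$ is colored with no $\dia_s$ in color 1 and no $\dia_r$ in color 2. At least $2n-2$ sets lie strictly between $[N]$ and $[N+M]$, so some $n-1$ of them, $Z_1,\dots,Z_{n-1}$, are joined to $[N+M]$ in one color. As $s\geq r$, neither color contains $\dia_s$. Hence $B_N$ contains a cup in the other color, with base $X$ and leaves $Y_1,\dots,Y_{n-1}$. For each of the $(n-1)^2$ pairs $(i,j)$, one of the triples $X\subset Y_i\subset Z_j$ and $Y_i\subset Z_j\subset[N+M]$ is monochromatic. The two types have different colors, so there are at most $(n-1)\bigl((r-1)+(s-1)\bigr)<(n-1)^2$ such triples, a contradiction.
\end{proof}

\section{Future Work}

The error term in Theorem~\ref{thm:multi} arises because each set in the random chain has a prescribed size, so that it ranges over only one level of an interval. Letting the sizes vary might remove this loss.

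\begin{question}
Is $\BR_t^2(\dia_r)=2^{t-1}\lg r+O_t(1)$ for every fixed $t$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AWa}
M.~Axenovich and S.~Walzer.
Boolean lattices: Ramsey properties and embeddings.
\emph{Order}, 34:287--298, 2017.

\bibitem{AWi}
M.~Axenovich and C.~Winter.
Diagonal poset Ramsey numbers.
\emph{Discrete Mathematics}, 349, 2026. arXiv:2402.13423.

\bibitem{BCKK}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l.
Ramsey numbers of ordered graphs.
arXiv:1310.7208.

\bibitem{BP}
T.~Bohman and F.~Peng.
A construction for Boolean cube Ramsey numbers.
\emph{Order}, 40:327--333, 2023.

\bibitem{CS}
C.~Cox and D.~Stolee.
Ramsey numbers for partially-ordered sets.
\emph{Order}, 35:557--579, 2018. Numbering follows arXiv:1512.05261.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
On chromatic number of infinite graphs.
In \emph{Theory of Graphs (Tihany, 1966)}, pages 83--98. Academic Press, 1968.

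\bibitem{GHM}
K.~Gajdzica, J.~Hodor, and P.~Micek.
Diagonal Boolean Ramsey numbers are superlinear.
arXiv:2611.37436.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane.
Lower bounds for constant weight codes.
\emph{IEEE Transactions on Information Theory}, 26:37--43, 1980.

\bibitem{GMT14}
D.~Gr\'osz, A.~Methuku, and C.~Tompkins.
An improvement of the general bound on the largest family of subsets avoiding a subposet.
arXiv:1408.5783.

\bibitem{GMT23}
D.~Gr\'osz, A.~Methuku, and C.~Tompkins.
Ramsey numbers of Boolean lattices.
\emph{Bulletin of the London Mathematical Society}, 55:914--932, 2023.

\bibitem{KMOW}
G.~O.~H. Katona, Y.~Mao, K.~Ozeki, and Z.~Wang.
Ramsey numbers for partially-ordered sets.
arXiv:2512.14638.

\bibitem{Lubell}
D.~Lubell.
A short proof of Sperner's lemma.
\emph{Journal of Combinatorial Theory}, 1:299, 1966.

\end{thebibliography}

\end{document}
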